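\documentclass[prd,aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Bounding the frequency dependence of the CMB rotation angle to all orders in a non-relativistic Maxwell Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Lifshitz-type Maxwell theory with an arbitrary critical exponent $z$, coupled to a rolling scalar. We prove that one broadband polarization measurement bounds all of its higher-derivative CPT-odd coefficients simultaneously, whatever cancellations occur among them, and that the exponential growth of this bound with the number of operators is optimal. With published X-ray polarimetry and stated assumptions on the bandpass and the source, the frequency-dependent part of the cosmic microwave background rotation angle at 150 GHz is below $8\times10^{-4}$ degrees for constant couplings and every $z\le100$. Gamma-ray polarimetry lowers this to $4\times10^{-8}$ degrees if the cutoff exceeds 3 TeV. We also show that an observable signal is possible if the couplings grow fast enough with redshift.
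\end{abstract}

\maketitle

\section{Introduction}

Lorentz and CPT invariance may be properties of low energy physics only. This happens in the Lifshitz-type gauge theories of Ho\v{r}ava \cite{Horava}, where time and space scale differently, with a critical exponent $z$. Cai, Li and Zhang \cite{CLZ} built a $z=2$ Maxwell theory of this kind coupled to a scalar. They found that it rotates the polarization of the cosmic microwave background (CMB) by the usual Chern-Simons angle \cite{CFJ,LWK} plus a term quadratic in the frequency, and proposed the latter as the signature of the theory. The same term follows from the dimension-five operator of Ref.~\cite{MP}, and its analogues of arbitrary dimension were classified by Kosteleck\'y and Mewes \cite{KM07,KM09}.

The frequency dependence is of current interest because a joint analysis of ACT and Planck data gives a rotation of $0.277^\circ\pm0.057^\circ$ \cite{Eskilt26}. Power-law fits in frequency give an index $-0.35^{+0.48}_{-0.47}$ from Planck \cite{Eskilt22}, and $-0.11^{+0.39}_{-0.33}$ for a late-time rotation when radio galaxies are included \cite{NN}. A quadratic term is therefore constrained directly only at the level of $0.1^\circ$. Far stronger limits follow from the fact that distant sources are not depolarized \cite{GK,KM13,Gotz}. They already make the quadratic term invisible in the CMB if it is the only one present \cite{Galaverni}.

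These limits are derived for one mass dimension at a time \cite{KM13,Kislat,Friedman}. A general Lifshitz-type theory contains many operators, which can cancel in the band of a polarimeter without cancelling in the microwave band. We will give an example in which four operators exceed the single-operator limit by a factor of $270$. To our knowledge no polarimetric limit has been given with all dimensions free.

In this letter we derive such a limit. It requires neither detailed balance nor any relation among the coefficients, and it allows the polarization at the source to depend on energy. We use it to bound the frequency-dependent CMB rotation in the whole class of rotationally invariant theories, and to find how fast the couplings must evolve to escape the bound.

The letter is arranged as follows. Section II recalls the observables. Section III gives the model for arbitrary $z$ and its rotation angle. In Section IV we prove the simultaneous bound and show that its growth rate is optimal. Section V applies it to the CMB, and Section VI contains the conclusion and discussions.

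\section{Polarization constraints on CPT violation}

A rotation of the polarization plane by $\Delta\chi$ multiplies the Stokes combination $Q+iU$ by $e^{2i\Delta\chi}$. In the CMB it generates \cite{LWK}
\begin{eqnarray}
C_l^{TB,obs}&=&C_l^{TE}\sin(2\Delta\chi)~,\nonumber\\
C_l^{EB,obs}&=&\frac12(C_l^{EE}-C_l^{BB})\sin(4\Delta\chi)~,
\end{eqnarray}
so that $\Delta\chi$ can be measured in each frequency channel.

For a point source the initial angle is unknown, and one uses the degree of polarization $\Pi$ averaged over a band of observed energies $E_1\le E\le E_2$. Put $s=\ln(E/E_1)$. Let $w(s)\ge0$ be the normalized weight with which photons enter the measurement, and let $P(s)=(Q+iU)/I$ at the source, so that $|P|\le1$. Define $A=wP$ inside the band and $A=0$ outside. If at most a fraction $f$ of the weight lies outside the band, then
\begin{equation}\label{Pi}
\Pi\le f+\Big|\int A(s)\,e^{2i\Delta\chi}\,ds\Big|~,\qquad \int|A|\,ds\le1~.
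\end{equation}
We will need only two further numbers, $\Delta$ and $V$, such that
\begin{equation}\label{DV}
w\le\frac1\Delta~,\qquad {\rm Var}\,A\le V~.
\end{equation}
Here $\Delta$ is an effective logarithmic bandwidth, and ${\rm Var}$ is the total variation on the real line, including the jumps at the band edges.

If $w$ has a single peak, its variation is at most $2/\Delta$. If in addition $P(s)$ traces a curve of length at most $2$, we may take $V=4/\Delta$. This allows, for example, a fully polarized source whose intrinsic angle swings by one radian across the band.

\section{Non-relativistic Electrodynamics Coupled with a scalar field for arbitrary $z$}

On a divergence-free vector field, $\nabla^2=-(\nabla\times)^2$, and every rotationally invariant differential operator is a polynomial in the curl. The photon Lagrangian of Ref.~\cite{CLZ} therefore generalizes to
\begin{equation}\label{L}
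{\cal L}=\frac12{\bf E}^2-\frac12{\bf B}\cdot G(\nabla\times){\bf B}+\kappa(t)\,{\bf A}\cdot{\bf B}~.
\end{equation}
For critical exponent $z$, $G$ is a real polynomial of degree $2z-2$, and our units set $G(0)=1$. The function $\kappa=\kappa_0+\kappa_1\dot\phi$ contains a constant Chern-Simons term and the coupling to a homogeneous scalar $\phi$. A circularly polarized wave is an eigenvector of the curl with eigenvalue $\lambda=\pm k$, so
\begin{equation}\label{disp}
\omega_\pm^2=k^2G(\pm k)\mp2\kappa k~.
\end{equation}
Detailed balance corresponds to $G=v^2$ with $v$ a polynomial of degree $z-1$. The model of Ref.~\cite{CLZ} has $v=1-2\lambda/m$.

We say that the theory has cutoff at least $\Lambda$ if $G$ is analytic and
\begin{equation}\label{cut}
|G(\lambda)-1|\le1\quad\mbox{for complex }|\lambda|<\Lambda~.
\end{equation}
This is the only property of $G$ we use, so our results also cover effective theories with infinitely many operators.

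For a Lifshitz-type theory, Eq.~(\ref{cut}) follows from a weak condition at real momenta. Suppose that $0\le G(\lambda)\le2$ for $-K\le\lambda\le K$. Apart from the small $\kappa$ term, this says that both helicities are stable and have phase velocity at most $\sqrt2$ up to momentum $K$.

Let $T_n$ be the Chebyshev polynomials. A theorem of V.~A.~Markov \cite{Rivlin} states that a real polynomial $h$ of degree at most $n$, with $|h|\le1$ on $[-1,1]$, obeys $|h^{(i)}(0)|\le\max\{|T_n^{(i)}(0)|,|T_{n-1}^{(i)}(0)|\}$. We have $|T_n(0)|\le1$, $|T_n'(0)|\le n$ and $T_n^{(i+2)}(0)=(i^2-n^2)T_n^{(i)}(0)$, so this is at most $n^i$. Taking $h(y)=G(Ky)-1$ and summing the Taylor series gives $|G(\lambda)-1|\le e^{n|\lambda|/K}-1$ with $n=2z-2$. Hence Eq.~(\ref{cut}) holds with
\begin{equation}\label{Lz}
\Lambda=\frac{K\ln2}{2z-2}~.
\end{equation}
We adopt $K=1$ TeV, since a violation would change photon kinematics by order unity at collider energies. Every theory with $z\le100$ then has $\Lambda\ge3.5$ GeV.

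Next we expand the dispersion relation. By the Schwarz lemma, Eq.~(\ref{cut}) implies $|G-1|\le|\lambda|/\Lambda$. The principal root $v=\sqrt G$ is thus analytic in the disc, and $|v-1|=|G-1|/|v+1|\le1$. By Cauchy's estimate its Taylor coefficients obey $|v_n|\le\Lambda^{-n}$. To first order in $\kappa/k$, Eq.~(\ref{disp}) gives $\omega_\pm=kv(\pm k)\mp\kappa/v(\pm k)$, and so
\begin{equation}\label{rate}
\frac{\omega_--\omega_+}{2}=\kappa\,[1+b(k)]+\sum_{j\ge1}a_jk^{2j}~,
\end{equation}
where $b(k)=\frac12[1/v(k)+1/v(-k)]-1$ and
\begin{equation}\label{prior}
a_j=-v_{2j-1}~,\qquad |a_j|\le\Lambda^{1-2j}~.
\end{equation}
For $|\lambda|\le\Lambda/2$ we have $|1/v-1|\le\sqrt2-1<1/2$. Since $b$ has a double zero at the origin, the Schwarz lemma gives $|b(k)|\le2k^2/\Lambda^2$ for $k\le\Lambda/2$. In the notation of Ref.~\cite{KM09}, $|a_j|=|k^{(d)}_{(V)00}|/\sqrt{4\pi}$ with $d=2j+3$.

For the propagation we use geometric optics, as in Refs.~\cite{CLZ,KM09}. The rate (\ref{rate}) is integrated over a travel time $\tau$ common to all photons in the band, with $k=E(1+Z)$ at redshift $Z$.\footnote{The polarization plane turns by half the phase difference of the two helicities. The integrals written for $\Delta\chi$ in Sec.~V of Ref.~\cite{CLZ} are the full phase difference.} For any integer $N\ge1$,
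\begin{equation}\label{chi}
\Delta\chi(E)=\chi_0+\sum_{j=1}^NE^{2j}\int a_j(1+Z)^{2j}dt+\delta_N(E)~,
\end{equation}
where $\chi_0=\int\kappa\,dt$ does not depend on the frequency. Let $k_e\le\Lambda/2$ be the momentum at emission, and let $\Theta=\int|\kappa|\,dt$. Summing Eq.~(\ref{prior}) over $j>N$ gives
\begin{equation}\label{delta}
|\delta_N|\le\frac{\tau k_e\,(k_e/\Lambda)^{2N+1}}{1-k_e^2/\Lambda^2}+2\Theta\frac{k_e^2}{\Lambda^2}~.
\end{equation}
With detailed balance the series terminates, and the first term is absent once $N\ge\lfloor z/2\rfloor$.

For the sources used below, $\tau k_e$ is of order $10^{36}$ to $10^{39}$. Several terms of Eq.~(\ref{chi}) can therefore be large even though $k_e\ll\Lambda$, and they have to be bounded together.

\section{A simultaneous bound on the CPT-odd coefficients}

Put $x=e^{2s}=(E/E_1)^2$ and write $2\Delta\chi=2\chi_0+\Phi+2\delta_N$, where
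\begin{equation}\label{cj}
\Phi=\sum_{j=1}^Nc_jx^j~,\quad c_j=2E_1^{2j}\int a_j(1+Z)^{2j}dt~.
\end{equation}
Suppose that $2|\delta_N|\le\eta$ in the band, and let $0<\rho\le\Pi-f-\eta$. Then Eq.~(\ref{Pi}) gives
\begin{equation}\label{rho}
\Big|\int A\,e^{i\Phi}ds\Big|\ge\rho~.
\end{equation}
It is classical that such an integral becomes small when any coefficient of the phase becomes large \cite{Stein}. We need explicit constants with the correct dependence on $N$. We obtain them by combining van der Corput's integration by parts \cite{Stein} with a logarithmic version of the interpolation proof of the Remez inequality \cite{Bojanov}.

We first show that the phase varies slowly on a set of definite size. We may assume $\Phi\not\equiv0$. Let $\psi=d\Phi/ds$, fix $\mu>0$, and let $F$ be the set of $s$ in the band where $|\psi|\le\mu$. It is a finite union of closed intervals and points, of total length $|F|$. Define
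\begin{equation}
u=\frac{\psi}{\max(\psi^2,\mu^2)}~.
\end{equation}
The function $1-u\psi$ lies in $[0,1]$ on $F$ and vanishes on the rest of the band. We write $Ae^{i\Phi}=A(1-u\psi)e^{i\Phi}-iAu\,de^{i\Phi}/ds$ and integrate the last term by parts, which gives
\begin{equation}\label{split}
\rho\le\frac{|F|}{\Delta}+{\rm Var}(Au)~.
\end{equation}

The derivative $d\psi/ds=4\sum_jj^2c_jx^j$ has at most $N-1$ zeros with $x>0$. So the real $s$ axis splits into at most $N$ intervals on which $\psi$ is monotonic. As a function of $\psi$, $u$ has variation $2/\mu$ on each half line. Each interval therefore contributes at most $4/\mu$ to ${\rm Var}\,u$. The first contributes at most $2/\mu$, because $\psi\to0$ as $s\to-\infty$. Thus ${\rm Var}\,u\le(4N-2)/\mu$.

We also have $|u|\le1/\mu$, and $|A|\le V/2$ because $A$ vanishes outside the band. Hence
\begin{equation}\label{var}
{\rm Var}(Au)\le\frac V2\,\frac{4N-2}{\mu}+\frac V\mu=\frac{2NV}{\mu}~.
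\end{equation}
For $N\ge2$ we choose $\mu=2N^2V/\rho$, and Eq.~(\ref{split}) yields
\begin{equation}\label{ell}
|F|\ge\ell\equiv\Big(1-\frac1N\Big)\rho\Delta~.
\end{equation}

We now recover the coefficients from the values on $F$. The polynomial
\begin{equation}
q(x)=\frac{\psi}{2x}=\sum_{j=1}^Njc_jx^{j-1}
\end{equation}
has degree at most $n=N-1$. Since $x\ge1$ in the band, $|q|\le\mu/2$ on $F$. Put $L=e^{2\ell}$, and let $1=y_0<\dots<y_n=L$ be the points at which
\begin{equation}
C(x)=T_n\Big(\frac{L+1-2x}{L-1}\Big)
\end{equation}
takes the values $C(y_i)=(-1)^i$.

As $s$ runs over $F$, the length of $F\cap[0,s]$ takes every value between $0$ and $|F|$. So we can choose $s_i\in F$ at which this length equals $\frac12\ln y_i$. The points $x_i=e^{2s_i}$ then satisfy $x_i/x_r\ge y_i/y_r>1$ whenever $i>r$. It follows that, for all $i\ne r$,
\begin{equation}\label{spread}
|1-x_i/x_r|\ge|1-y_i/y_r|~.
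\end{equation}
Lagrange interpolation at these points reads
\begin{equation}\label{lag}
q(x)=\sum_{i=0}^nq(x_i)\prod_{r\ne i}\frac{1-x/x_r}{1-x_i/x_r}~.
\end{equation}
Because $x_r\ge1$, the coefficient of $x^{j-1}$ in $\prod_{r\ne i}(1-x/x_r)$ is at most $\binom{n}{j-1}$ in modulus. With Eq.~(\ref{spread}) this gives
\begin{equation}\label{sum}
j|c_j|\le\frac\mu2\binom{n}{j-1}\sum_{i=0}^n\prod_{r\ne i}\frac1{|1-y_i/y_r|}~.
\end{equation}

The product $\prod_{r\ne i}(1-y_i/y_r)$ has exactly $i$ negative factors, so its sign is $C(y_i)$. The sum in Eq.~(\ref{sum}) is therefore the Lagrange formula for $C(0)=T_n(\coth\ell)$. Using $\binom{N-1}{j-1}/j=\binom Nj/N$, we arrive at
\begin{eqnarray}
|c_j|&\le&\binom NjB_N~,\qquad j=1,\dots,N~,\nonumber\\
B_N&=&\frac{NV}{\rho}\,T_{N-1}\Big(\coth\frac{(N-1)\rho\Delta}{N}\Big)~.\label{main}
\end{eqnarray}
For $N=1$, Eqs.~(\ref{split}) and (\ref{var}) show that $F$ is non-empty for every $\mu>2V/\rho$, so the bound holds with $B_1=V/\rho$.

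Equation (\ref{main}) is our first result. It holds for all the coefficients at once and for arbitrary signs. No phase was assumed small, so it has no ambiguity from rotations by multiples of $\pi$.

The bound grows exponentially with $N$, and this growth is real. Take $A=1/\Delta$ on $0\le s\le\Delta$, so that $V=2/\Delta$. For $N\ge4$ and $\rho\le1-1/N$, put $\ell'=\rho\Delta/(1-1/N)$, $L'=e^{2\ell'}$ and, up to an irrelevant constant,
\begin{equation}\label{example}
\Phi=\frac1{\sqrt N}\,T_N\Big(\frac{2x-L'-1}{L'-1}\Big)~.
\end{equation}
On $[0,\ell']$ we have $\cos\Phi\ge1-1/(2N)$. On $[\ell',\Delta]$ the derivative $\psi$ is positive and increasing, and $T_N'(1)=N^2$ gives
\begin{equation}
\psi(\ell')=\frac{4N^{3/2}}{1-e^{-2\ell'}}\ge\frac{2N^{3/2}}{\ell'}~.
\end{equation}
Integration by parts bounds the integral of $e^{i\Phi}$ over this second interval by $2/\psi(\ell')$. Therefore
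\begin{equation}
\Big|\int Ae^{i\Phi}ds\Big|\ge\frac{\ell'}\Delta\Big(1-\frac1{2N}-\frac1{N^{3/2}}\Big)\ge\rho~,
\end{equation}
and this phase satisfies Eq.~(\ref{rho}). Its linear coefficient follows from $T_N'(\cosh\theta)=N\sinh(N\theta)/\sinh\theta$:
\begin{equation}\label{lower}
|c_1|=\sqrt N\,e^{-\ell'}\sinh(N\theta)~,\quad e^\theta=\coth\frac{\ell'}2~.
\end{equation}

Both $\ell$ and $\ell'$ equal $\rho\Delta+O(1/N)$. So for this weight and large $N$, Eqs.~(\ref{main}) and (\ref{lower}) show that the largest allowed $|c_1|$ obeys
\begin{equation}\label{sharp}
C_-N^{1/2}\le\frac{\sup|c_1|}{\coth^N(\rho\Delta/2)}\le C_+N^2~,
\end{equation}
with positive constants $C_\pm$ independent of $N$. The exponential rate in Eq.~(\ref{main}) thus cannot be improved.

As an illustration take $\Delta=\ln2$ and $\rho=0.28$. A single operator must have $|c_1|\le10.4$. The phase (\ref{example}) with $N=4$ has $|c_1|\simeq2.8\times10^3$, which is $270$ times larger, and it is compatible with the same measurement. It is produced by the $z=8$ detailed-balance theory $v=1-\sum_{j\le4}a_j\lambda^{2j-1}$, with the $a_j$ read off from Eq.~(\ref{cj}).

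\section{The rotation angle of the CMB photon}

We now transfer the bound from a source at redshift $Z_s$ to the CMB at $Z_*=1090$. The scalar may also enter the higher-derivative terms, so we let $G$ depend on time, with Eq.~(\ref{cut}) holding at all times. We assume that each $a_j$ keeps its sign and that, for some $p\ge0$,
\begin{equation}\label{run}
|a_j|\,(1+Z)^{-p}\ \mbox{does not increase with }Z~.
\end{equation}
Constant couplings, as in Ref.~\cite{CLZ}, have $p=0$.

Define the moments
\begin{equation}
I_n(Z)=\int_0^Z\frac{H_0}{H(Z')}(1+Z')^{n-1}dZ'~.
\end{equation}
The modulus of $\int a_j(1+Z)^{2j}dt$ is $I_{2j+p}/H_0$ times a weighted mean of the function (\ref{run}). This mean cannot increase when the range is extended from $Z_s$ to $Z_*$. The CMB integral is therefore at most the source integral times
\begin{equation}
\frac{I_{2j+p}(Z_*)}{I_{2j+p}(Z_s)}\le(1+Z_*)^{2j-2}R_p~,
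\end{equation}
where $R_p=I_{2+p}(Z_*)/I_{2+p}(Z_s)$.

We insert this and Eq.~(\ref{main}) into Eq.~(\ref{chi}), and use $\binom Nj\le N\binom{N-1}{j-1}$ to sum over $j$. With $k_*=E(1+Z_*)$ we obtain our main result,
\begin{eqnarray}
|\Delta\chi_{\rm CMB}-\chi_0|&\le&\frac{NB_NR_p}{2}\,\frac{E^2}{E_1^2}\Big(1+\frac{k_*^2}{E_1^2}\Big)^{N-1}\nonumber\\
&&+\,|\delta_N|~,\label{cmb}
\end{eqnarray}
where $\delta_N$ obeys Eq.~(\ref{delta}) with $k_e=k_*$. The constant angle $\chi_0$ is left free.

The moments can be bounded in closed form. We take a flat $\Lambda$CDM universe with $\Omega_m=0.315$ and $H_0=1.438\times10^{-33}$ eV \cite{Planck}, whose age is less than $1/H_0$. The function $H^2/[H_0^2(1+Z)^3]$ is convex and exceeds $\Omega_m$. It equals $1$ today and is below $1$ at $Z_*$. Hence for $Z\le Z_*$,
\begin{equation}\label{J}
J_n\le I_n\le\frac{J_n}{\sqrt{\Omega_m}}~,\quad J_n=\frac{(1+Z)^{n-3/2}-1}{n-3/2}~.
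\end{equation}

We use two independent measurements. IXPE found $\Pi=(30.7\pm2.0)\%$ at 2--8 keV in the first half of its observation of the blazar PKS 2155$-$304, at $Z_s=0.117$ \cite{Kouch}. INTEGRAL found $\Pi>28\%$ at 200--400 keV for the second peak of GRB 140206A, at $Z_s=2.739$ \cite{Gotz}. Both give $\Pi>0.28$ at $90\%$ confidence. The blazar is a $15\sigma$ detection, while the burst has a significance of only about $3\sigma$.

We do not model the detector responses, and adopt the following allowances instead. To account for energy resolution we widen the bands to 1.5--10 keV and 150--800 keV, and take $f=0.02$. We take $\Delta=0.4$ for the blazar and $\Delta=0.2$ for the burst. These values would hold even if all the weight were spread evenly in $s$ over 2--3 keV and 200--250 keV respectively. We set $V=4/\Delta$ as in Section II, and allow the scalar a total excursion $\Theta\le10^4$ rad. Requiring $\eta\le0.01$, we can use $\rho=0.25$ for both sources.

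Let $k_s$ be an upper bound on $E_2(1+Z_s)$. Since $\tau\le\min(Z_s,1)/H_0$, Eq.~(\ref{delta}) lets us take
\begin{equation}\label{eta}
\eta=D\,(k_s/\Lambda)^{2N+1}+4\times10^4\,(k_s/\Lambda)^2~.
\end{equation}
Here $k_s=11.2$ keV and $D=1.9\times10^{36}$ for the blazar, while $k_s=3$ MeV and $D=4.2\times10^{39}$ for the burst. For each $N$ this fixes a cutoff above which $\eta\le0.01$.

Equation (\ref{J}) gives $R_0\le1004$ for the blazar and $R_0\le61.2$ for the burst. At 150 GHz, where $E=6.20\times10^{-4}$ eV, the bound (\ref{cmb}) is then $NB_N$ times $4.92\times10^{-9}$ degrees and $3.00\times10^{-14}$ degrees respectively. The results are listed in Table~\ref{tab}. Below 1 THz the bracket and the remainder in Eq.~(\ref{cmb}) affect none of the digits shown, so the limits scale as the frequency squared.

\begin{table}[htbp]
\caption{Upper limits on $|\Delta\chi_{\rm CMB}-\chi_0|$ at 150 GHz for constant couplings. Each row holds for any cutoff above the value shown, with operators of all dimensions present.}\label{tab}
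\begin{ruledtabular}
\begin{tabular}{lcccc}
Source & $N$ & $\Lambda$ (GeV) & $NB_N$ & Limit (deg)\\
\hline
Blazar & 3 & $3.5$ & $1.62\times10^5$ & $8.0\times10^{-4}$\\
 & 2 & $600$ & $3.20\times10^3$ & $1.6\times10^{-5}$\\
 & 1 & $7\times10^7$ & $40$ & $2.0\times10^{-7}$\\
\hline
Burst & 5 & $20$ & $6.25\times10^9$ & $1.9\times10^{-4}$\\
 & 4 & $130$ & $9.71\times10^7$ & $3.0\times10^{-6}$\\
 & 3 & $3\times10^3$ & $1.30\times10^6$ & $3.9\times10^{-8}$\\
 & 2 & $7\times10^5$ & $1.28\times10^4$ & $3.9\times10^{-10}$\\
 & 1 & $3\times10^{11}$ & $80$ & $2.4\times10^{-12}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

By Eq.~(\ref{Lz}), the first row covers every Lifshitz-type theory (\ref{L}) with constant $G$ and $z\le100$. At frequency $\nu$ these theories satisfy
\begin{equation}\label{final}
|\Delta\chi_{\rm CMB}-\chi_0|<8\times10^{-4}\Big(\frac{\nu}{150\,{\rm GHz}}\Big)^2\ {\rm deg}~.
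\end{equation}
This limit uses only the blazar. Added to $\chi_0=0.277^\circ$, a quadratic term of this size would give a spectral index of $0.006$ at 150 GHz, compared with direct uncertainties of $0.3$ to $0.5$ \cite{Eskilt22,NN}.

The individual constant coefficients follow from Eqs.~(\ref{cj}), (\ref{main}) and (\ref{J}):
\begin{equation}\label{aj}
|a_j|\le\binom Nj\frac{B_NH_0}{2E_1^{2j}J_{2j}(Z_s)}~.
\end{equation}
For $\Lambda\ge3.5$ GeV the blazar gives $|a_1|<4.6\times10^{-25}\,{\rm GeV}^{-1}$. For $\Lambda\ge3$ TeV the burst, with $J_2=1.867$ and $J_4=10.41$, gives
\begin{eqnarray}
|a_1|&<&2.3\times10^{-29}\ {\rm GeV}^{-1}~,\nonumber\\
|a_2|&<&1.8\times10^{-22}\ {\rm GeV}^{-3}~.
\end{eqnarray}
These limits on dimensions five and seven hold together, with all higher dimensions restricted only by Eq.~(\ref{cut}). They are numerically weaker than the single-operator limits \cite{KM13,Gotz}, as expected from Eq.~(\ref{sharp}).

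As a check, consider the model of Ref.~\cite{CLZ}, where $a_1=2/m$ and the series terminates. For $m\ge100$ GeV it has $\Lambda=(\sqrt2-1)m/2>20$ GeV, and Eq.~(\ref{aj}) with $N=1$ gives $m>1.4\times10^{33}$ GeV. This excludes the value $m\sim10^{11}$ GeV considered there, in agreement with the known burst limits.

We turn finally to evolving couplings. For the burst, Eq.~(\ref{J}) gives $R_2\le2.7\times10^6$ and $R_4\le2.22\times10^{11}$. By Eq.~(\ref{cmb}), the frequency-dependent angle at 150 GHz is then below $0.002^\circ$ for $p\le2$ and $\Lambda\ge3$ TeV. It is below $0.009^\circ$ for $p\le4$ and $\Lambda\ge3\times10^{11}$ GeV.

A steeper evolution does escape. Take the $z=2$ theory $v=1-a_1\lambda$, with $a_1\propto(1+Z)^6$ after recombination. This is obtained by making $1/m$ a suitable function of a monotonically rolling scalar, which gives up the shift symmetry imposed in Ref.~\cite{CLZ}. By Eq.~(\ref{J}), the ratio of the frequency-dependent angle of a source at energy $E_s$ to that of the CMB at energy $E$ is
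\begin{equation}
\frac{E_s^2I_8(Z_s)}{E^2I_8(Z_*)}\le\frac{E_s^2}{\sqrt{\Omega_m}\,E^2}\Big(\frac{1+Z_s}{1+Z_*}\Big)^{13/2}~.
\end{equation}
With the CMB at 150 GHz, this is below $71$ for the burst at 400 keV and below $10^{-4}$ for the blazar.

A quadratic CMB term of $0.1^\circ$ corresponds to $a_1\sim10^{-21}\,{\rm GeV}^{-1}$ at recombination. It turns the burst polarization by less than $7.1^\circ$ at 200--400 keV. For a constant intrinsic angle this lowers $\Pi$ by less than one percent, so the signal is compatible with both measurements.

\section{Conclusion and Discussions}

In this letter we have extended the non-relativistic Maxwell theory of Ref.~\cite{CLZ} to an arbitrary critical exponent, and bounded its frequency-dependent rotation to all orders in derivatives. The inequality (\ref{main}) removes the usual assumption that a single mass dimension is present, and Eq.~(\ref{sharp}) fixes the exponential rate at which cancellations can weaken the limit. For constant couplings and $z\le100$, the frequency-dependent CMB angle is about two orders of magnitude or more below the present direct sensitivity. For a cutoff above 3 TeV the burst widens this gap to six orders.

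Some restriction such as Eq.~(\ref{cut}) is unavoidable. A smooth helicity splitting confined to momenta below 10 eV would rotate the CMB and leave both sources untouched. By the Weierstrass theorem it can be approximated on $[-K,K]$ to any accuracy by a theory with large enough $z$.

The numerical limits rest on the adopted values of $f$, $\Delta$ and $V$. At fixed $V\Delta$ they scale approximately as $(\rho\Delta)^{-N}$, and they can be recomputed from Eq.~(\ref{main}) with the actual detector responses. We have not treated anisotropic operators or couplings that change sign. For a single evolving coupling we have located the threshold for an observable signal only between $p=4$ and $p=6$.

Within this class of theories, a detection of frequency dependence at the level of $0.01^\circ$ at 150 GHz would mean one of two things. Either the derivative expansion of the photon sector fails below a few GeV, or its higher-derivative CPT-odd couplings have changed since recombination.

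\end{document}
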